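\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\pr}{pr}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}

\title[The systolic constant of combinatorially essential complexes]{The optimal order of the systolic constant of combinatorially essential complexes}
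\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avvakumov, Balitskiy, Hubard and Karasev proved that a combinatorially $n$-essential complex with edge-path systole $s$ has at least $(cs/n)^n$ vertices. Under the same hypothesis, and for $s$ large in terms of $n$, we improve this to $(cs/\sqrt n)^n$. The new bound is optimal up to the absolute constant $c$, and the matching examples are not essential in the topological sense. The same lower bound follows for graphs of chromatic number $n+2$ and large odd girth $s$.
\end{abstract}

\maketitle

\section{Introduction}

How many vertices does a complex need if all its short loops are contractible, and yet it cannot be split into $n$ pieces carrying only contractible loops? It is known from \cite{abhk} that for fixed $n$ the answer grows as the $n$th power of the systole. The coefficient was only located between $n^{-n}$ and $1$, up to exponential factors. In this paper we show that it is $n^{-n/2}$.

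\subsection{The discrete systolic inequality and its constant}

We use the terminology of \cite{abhk}. The \emph{systole} $\sys X$ of a simplicial complex $X$ is the least length of a non-contractible closed edge-path.

\begin{definition}
A set of vertices is \emph{inessential} if all closed edge-paths with vertices in this set are contractible in $X$. The complex is \emph{combinatorially $n$-essential} if $n$ inessential sets cannot cover $V(X)$.
\end{definition}

For such a complex, with $s=\sys X$, the main result of \cite{abhk}, Theorem~1.4, reads
\begin{equation}\label{eq:old}
|V(X)|\ge\binom{n+\lfloor s/2\rfloor-1}{n-1}+2\binom{n+\lfloor s/2\rfloor-1}{n}-1 .
\end{equation}
As $s\to\infty$ the right-hand side is asymptotic to $2(s/2)^n/n!$. Under a cup-length assumption the same paper obtains $(1+o(1))s^n/n!$, and it gives examples with at most $s^n$ vertices \cite[Theorems 1.12 and 1.14]{abhk}. We know of no earlier improvement of the order $n^{-n}$ under the hypothesis of \eqref{eq:old}. Our main result gains a factor $n^{n/2}e^{-O(n)}$ with no further assumption on the topology.

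\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$, and for every $n\ge1$ a number $s_0(n)$, such that every combinatorially $n$-essential complex $X$ with $\sys X\ge s_0(n)$ satisfies
\[
|V(X)|\ge\left(\frac{c\,\sys X}{\sqrt n}\right)^n .
\]
\end{theorem}

The following complement shows that only the value of $c$ can be improved in this bound.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that for all $n\ge 1$ and $s\ge\max(3,\sqrt n)$ some combinatorially $n$-essential complex with systole at least $s$ has at most $(Cs/\sqrt n)^n$ vertices.
\end{theorem}

\begin{remark}
Combinatorial essentiality is weaker than topological essentiality, which forbids deforming the classifying map to the $(n-1)$-skeleton. The difference persists for large systole: for large $n$ the examples of Theorem~\ref{thm:upper} are not topologically $n$-essential (Remark~\ref{rem:holes}). So a systolic inequality for topologically essential complexes, whatever its constant, does not apply to them. To prove Theorem~\ref{thm:main} one has to colour the given vertices, without subdividing.
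\end{remark}

\begin{remark}
We take $c=10^{-9}$ and do not optimize it. The threshold $s_0(n)$ comes from compactness and is not effective. We do not determine the least number of vertices for $s<s_0(n)$, nor whether $s_0$ can be polynomial in $n$.
\end{remark}

\subsection{Graphs without short odd cycles}

Kierstead, Szemer\'edi and Trotter \cite{kst} proved that a graph of chromatic number at least $n+2$ and odd girth $g$ has at least $(cg/n)^n$ vertices. See \cite{bb,kk} for later estimates. The exponent $n$ is known to be sharp, and we improve the constant.

\begin{corollary}\label{cor:odd}
There is an absolute constant $c'>0$ such that for $g\ge g_0(n)$ a graph with chromatic number at least $n+2$ and no odd cycle shorter than $g$ has at least $(c'g/\sqrt n)^n$ vertices.
\end{corollary}

\subsection{The method}

We map the vertices to an $n$-dimensional cell complex. This combines minimal separating sets, as in Guth \cite{guth}, Papasoglu \cite{pap} and \cite{abhk}, with grids adapted to the rectifiable part of the limiting vertex measure. An $n$-cell that receives few vertices does not obstruct the colouring, because the points where all $n$ colours fail can be hidden between the vertices. The other $n$-cells form a small complex, and we show it to be topologically inessential by bounding the Morse indices of an entropy functional. This last step was prompted by the bound $\exp(\Omega(\sqrt n))$ of Frick, Hosseini, Myzelev, Narayanan and Vasileuski \cite{fhmnv} for triangulations of $\R P^n$. We use none of their results, and claim no priority for the idea of bounding such indices.

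The entropy estimate is proved in Section~\ref{sec:entropy}, Theorem~\ref{thm:main} and Corollary~\ref{cor:odd} in Section~\ref{sec:main}, and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}.

\section{Using the entropy of measures}\label{sec:entropy}

Let $\Sigma$ be a finite family of points, repetitions allowed, in a finite-dimensional space with the sup-norm $\|\cdot\|$. Let the points have weights $m(x)>0$. Denote by $\Delta$ the simplex of probability measures on $\Sigma$, and by $\mathcal R\subset\Delta$ the complex of measures whose support has diameter at most $1/4$. Put $f_y(x)=\|x-y\|$ and
\[
H(p)=\sum_x p(x)\log\frac{m(x)}{p(x)},\qquad E(p)=\sum_{x,y}p(x)p(y)\|x-y\|,\qquad \Var^*(p)=\max_{y\in\Sigma}\Var_pf_y .
\]
Note that $\log\min_{x\in\operatorname{supp}p}m(x)\le H(p)\le\log m(\Sigma)$.

\begin{proposition}\label{prop:entropy}
Let $n\ge3$, $\kappa\ge1$, $\sigma_*=1/(10\sqrt n)$ and $0<\rho\le\sigma_*/(4\kappa^2)$. Let $P\subset\Delta$ be a compact semialgebraic set of dimension at most $n$. Suppose that every $p\in P$ has support of diameter at most $\kappa\rho$ and satisfies
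\begin{equation}\label{eq:start}
H(p)-n\Var^*(p)/\rho^2\ge n\log\rho-4n .
\end{equation}
If $m(\Sigma)\le(e^{-10}\sigma_*)^n$, then $P$ is covered by $n$ relatively open sets, all loops in each of which are contractible in $\mathcal R$.
\end{proposition}

\begin{proof}
Take the universal covers of the components of $\mathcal R$ and form their $n$-fold fibrewise join. The fibres are $(n-2)$-connected. Hence a section over the polyhedron $P$ exists if the primary obstruction $\xi$, a class of degree $n$ on $\mathcal R$ with local coefficients, vanishes on $P$. Given a section, the sets where its $i$th join coordinate is positive form the required cover. So assume $\xi|_P\ne0$.

Let $U=\{p\in\Delta: E(p)<1/10\}$. Send $p\in U$ to the probability measure proportional to $y\mapsto(1/10-\E_pf_y)_+$. This is a map $U\to\mathcal R$, and on $P$ it is linearly homotopic in $\mathcal R$ to the inclusion. We pull $\xi$ back to $U$.

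Let $S=k^{-1}\log\sum_y\exp(k\Var_pf_y)\ge\Var^*(p)$, with $k$ large. For $\rho\le\sigma\le\sigma_*$ define
\[
\Phi_\sigma=H-nS/\sigma^2-\beta E,\qquad \beta=\sqrt{n/(\sigma\sigma_*)} .
\]
On $P$ we have $\beta E\le n/2$ when $\sigma=\rho$. After pushing $P$ slightly into the interior of $\Delta$, we therefore have $\Phi_\rho>n\log\rho-5n$ on $P$. Also
\begin{equation}\label{eq:confine}
\{\Phi_\sigma\ge n\log\sigma-10n\}\subset U,
\end{equation}
since on this set $\beta E\le n\log(\sigma_*/\sigma)$, which gives $E\le(2/e)\sqrt n\,\sigma_*<1/10$.

Consider an interior point $p$ at which the Hessian of $\Phi_\sigma$ is positive on an $n$-dimensional space. Write tangent vectors as $p\chi$ with $\E_p\chi=0$. For certain $w_y\ge0$ with sum $1$, the second derivative of $\Phi_\sigma$ in the direction $p\chi$ is at most
\[
-\E_p\chi^2+\frac{2n}{\sigma^2}\sum_yw_y\Cov_p(f_y,\chi)^2-2\beta\sum_yp(y)\chi(y)\Cov_p(f_y,\chi).
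\]
Sum this over an $L^2(p)$-orthonormal basis $\chi_1,\dots,\chi_n$ of the positive space. Bessel's inequality gives $\sum_i\Cov_p(f_y,\chi_i)^2\le S$. Together with Cauchy--Schwarz this yields
\[
n\le 2nS/\sigma^2+2\beta\sqrt{nS}.
\]
For $z=\sqrt S/\sigma$ this says $1\le2z^2+2z\sqrt{\sigma/\sigma_*}$. Hence $2z^2\ge1-2\sqrt{\sigma/\sigma_*}$, which is trivial if $z>1$. So at such a point
\begin{equation}\label{eq:slope}
\partial_\sigma\Phi_\sigma\ge\frac{2nS}{\sigma^3}\ge\frac n\sigma\left(1-2\sqrt{\sigma/\sigma_*}\right).
\end{equation}

Use the coordinates $\theta=\log p$, modulo constants, in the interior of $\Delta$. The gradient of $\Phi_\sigma$ in the Fisher metric $\sum dp(x)^2/p(x)$ equals $-\theta+O(1)$. So it points inwards on the boundary of a large ball $B\supset P$ in these coordinates, and Morse theory applies to superlevel sets in $B$. Changing the weights adds an arbitrary linear function to $\Phi_\sigma$. By Sard's and Fubini's theorems, after decreasing the weights slightly, $\Phi_\sigma$ is a Morse function for almost all $\sigma$. Put
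\[
\ell(\sigma)=\sup\bigl\{a:\ \xi\text{ is nonzero on }B\cap U\cap\{\Phi_\sigma\ge a\}\bigr\}.
\]
This function is Lipschitz, and $\ell(\rho)\ge n\log\rho-5n$.

Suppose $\ell(\sigma)>n\log\sigma-10n$ and $\Phi_\sigma$ is Morse. By \eqref{eq:confine} the set $U$ imposes no restriction near the level $\ell(\sigma)$. A class of degree $n$ appears at this level, so the level contains a critical point with exactly $n$ positive directions. The same holds for nearby $\sigma$, and the finitely many critical points move smoothly. Therefore $\ell'(\sigma)$, if it exists, equals $\partial_\sigma\Phi_\sigma$ at one of these points.

Integrating \eqref{eq:slope}, we get $\ell(\sigma)\ge n\log\sigma-9n$ as long as $\ell(\sigma)>n\log\sigma-10n$. By continuity this holds up to $\sigma_*$. But $\ell(\sigma_*)\le\log m(\Sigma)\le n\log\sigma_*-10n$, a contradiction.
\end{proof}

\section{Using the small number of vertices}\label{sec:main}

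It is convenient to prove a more general statement about graphs. Call a closed path \emph{$s$-contractible} if it becomes contractible after discs are glued along all closed paths of length less than $s$.

\begin{theorem}\label{thm:graph}
Let $c=10^{-9}$ and $s\ge s_0(n)$. The vertex set $V$ of any graph with $|V|\le(cs/\sqrt n)^n$ can be covered by $n$ sets so that every closed path inside one of the sets is $s$-contractible.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:graph}]
Apply it to the $1$-skeleton of $X$ with $s=\sys X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:odd} assuming Theorem \ref{thm:graph}]
Join all pairs of vertices at distance at most $3$, and label each edge by the parity of this distance. For $s=\lfloor g/3\rfloor$, the $s$-contractible paths of the new graph are even. If $|V|\le(cs/\sqrt n)^n$, we obtain a cover $Y_1,\dots,Y_n$ and functions $p_i:Y_i\to\Z_2$ with $p_i(x)+p_i(y)\equiv d(x,y)$ whenever $d(x,y)\le3$. Let $I_i$ consist of $p_i^{-1}(0)$ and all neighbours of $p_i^{-1}(1)$ in the original graph. For $g\ge7$ the set $I_i$ is independent. A vertex outside $\bigcup I_i$ lies in some $p_i^{-1}(1)$, so all its neighbours are in $I_i$. Hence $n+1$ colours suffice.
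\end{proof}

We need a weighted version of the minimal separator argument. A \emph{$t$-component} of a set in a metric space is a class of its points joined by chains, within the set, with steps at most $t$.

\begin{lemma}\label{lem:wall}
Let $V$ be a finite metric space with weights $\omega\ge0$, and let $R\ge100w>0$. There is $W\subset V$ such that the $3w$-components of $V\setminus W$ have diameter at most $2R$, and
\[
\omega(W\cap B(z,R/2))\le12(w/R)\,\omega(B(z,R))\quad\text{for all }z\in V.
\]
\end{lemma}

\begin{proof}
Minimize $\omega(W)$ subject to the first condition. For $R/2\le a\le R-3w$, this condition survives if we remove $B(z,a)$ from $W$ and add the annulus $B(z,a+3w)\setminus B(z,a)$. So the annulus weighs at least $\omega(W\cap B(z,R/2))$. There are at least $R/(12w)$ disjoint annuli of this kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
For $n\le2$ the claim follows from \cite[Theorem 2.4]{abhk}, which is \eqref{eq:old} for an arbitrary covering map. Fix $n\ge3$ and suppose there is a sequence of counterexamples with $s\to\infty$. Give every edge length $h=100/s$ and every vertex mass $h^n$. The total mass is at most $V_0=(10^{-7}/\sqrt n)^n$.

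The parameters are chosen in the following order: a small $\delta=\delta(n)$, the data of Step~1, a small $\rho$, a small $\epsilon<\rho$, a large integer $u$, and finally a term of the sequence with small $h$. Constants $C_n$ depend on $n$ only. Constants $C$ may also depend on the data of Step~1.

\smallskip\noindent\emph{Step 1: coordinates and the limit measure.}
Choose vertices $c_1,c_2,\dots$ greedily, so that $c_a$ maximizes $|B(c_a,1/4)|$ among the vertices farther than $1/2$ from the previous ones. If there are no such vertices, repeat $c_1$. Put $U_M=\bigcup_{a\le M}B(c_a,1)$. The greedy choice implies that
\begin{equation}\label{eq:greedy}
\text{a ball of radius $1/4$ and mass greater than $V_0/M$ lies in $U_M$.}
\end{equation}
Pass to a subsequence along which the mass of each $U_M$ converges. Fix $M>n$ so that the limiting mass of $U_{M'}\setminus U_M$ is less than $\delta$ for all $M'$. Define
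\[
\phi(x)=\bigl((5-d(x,c_a))_+\bigr)_{a\le M},\qquad \psi(x)=\Bigl(\phi(x),\ \bigl((1-d(x,z))_+\bigr)_z\Bigr),
\]
where $z$ runs over the vertices farther than $3$ from $c_1,\dots,c_M$. Both maps are $1$-Lipschitz for the sup-norm, and $\psi(x)=(\phi(x),0)$ when $\|\phi(x)\|\ge3$. Every $\psi(x)$ has a coordinate that is at least $1$. Hence $\|\psi(x)-\psi(x')\|<1$ implies $d(x,x')<10$.

Let $\Omega$ be the union of the open balls of radius $1/2$ around the points $\psi(x)$. It is homotopy equivalent to the nerve of these balls, and a triangle of the nerve gives a closed path of length less than $30$ in the graph. Consequently,
\begin{equation}\label{eq:omega}
\text{a closed path whose polygonal $\psi$-image is contractible in $\Omega$ is $s$-contractible.}
\end{equation}

Passing to a subsequence again, the images of the mass under $\phi$ converge weakly to a measure $\mu$ on $[0,5]^M$. Let $A=\{y\in[0,5]^M:\|y\|\ge4\}$, so that $\phi^{-1}(A)=U_M$. We use the following facts from \cite[Chapters 6, 15 and 18]{mattila}. The set where $\mu$ has positive upper $n$-density has $\sigma$-finite $\mathcal H^n$-measure. A set of finite $\mathcal H^n$-measure is the union of a purely $n$-unrectifiable set and a subset of countably many $C^1$ submanifolds of dimension $n$. A purely $n$-unrectifiable set of finite measure projects to a null set in almost every $n$-plane (the Besicovitch--Federer theorem).

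By these facts, inner regularity and Egorov's theorem, there are disjoint compact sets $F_0,\dots,F_b\subset A$ with $\mu(A\setminus\bigcup F_\alpha)<\delta$ such that:
\begin{itemize}
\item $\sup_{y\in F_0}\mu(B(y,t))=o(t^n)$ as $t\to0$;
\item $F_1$ is purely $n$-unrectifiable and $\mathcal H^n(F_1)<\infty$;
\item for $\alpha\ge2$, the set $F_\alpha$ lies in a small piece of a $C^1$ submanifold of dimension $n$.
\end{itemize}
Put $F=F_1\cup\dots\cup F_b$. For $\alpha\ge1$ we choose a linear map $Y_\alpha:\R^M\to\R^{d_\alpha}$ and a $C^1$ map $\gamma_\alpha$, defined near $Y_\alpha F_\alpha$, with $\gamma_\alpha Y_\alpha=\mathrm{id}$ on $F_\alpha$.

For $\alpha=1$ let $d_1=M$. Let $Y_1$ be $\sqrt M$ times a generic rotation, so that all projections of $Y_1F_1$ to $n$ coordinates are null, and let $\gamma_1=Y_1^{-1}$.

For $\alpha\ge2$ let $d_\alpha=n$, and let $L$ be a tangent plane to the piece. John's theorem gives a Euclidean norm on $L$ with $\|v\|\le|v|$ and $|v|^2=\sum_a\lambda_av_a^2$, where $\lambda_a\ge0$ and $\sum\lambda_a=n$. By the Cauchy--Binet formula,
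\[
1=\sum_{|I|=n}\det(\pr_I|_L)^2\prod_{a\in I}\lambda_a\le\frac{n^n}{n!}\max_I\det(\pr_I|_L)^2 .
\]
So some coordinate projection $\pr_I$ has $|\det\pr_I|_L|\ge e^{-n/2}$. Take $Y_\alpha=A_\alpha\pr_I$ isometric on $L$. Then $|\det A_\alpha|\le e^{n/2}$ and $\|A_\alpha\|\le C_n$. Let $\gamma_\alpha$ be the local inverse of $Y_\alpha$ on the submanifold. The piece is taken so small that $\|d\gamma_\alpha(v)\|\le\frac32|v|$.

Let $\Lambda\ge1$ bound the Lipschitz constants of the coordinates of all the $Y_\alpha$.

\smallskip\noindent\emph{Step 2: grids.}
Put $w=uh$. Choose $a\in[\rho,2\rho]$ and $\theta^\alpha\in[0,\rho]^{d_\alpha}$ independently and uniformly. Let $\lambda(x)$ be $(\dist(\phi(x),F)-a)/w$, truncated to $[0,1]$. If $\lambda(x)<1$, then $\phi(x)$ is within $3\rho$ of a unique $F_\alpha$ with $\alpha\ge1$. In this case define $\zeta(x)\in\R^{d_\alpha}$ by
\[
\zeta_i(x)=\operatorname{St}\bigl((Y_\alpha\phi(x)-\theta^\alpha)_i\bigr).
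\]
Here $\operatorname{St}(t)=\min(1,t/(\Lambda w))$ on $[0,\rho]$, and $\operatorname{St}(t+\rho)=\operatorname{St}(t)+1$. Along an edge, $\lambda$ and the $\zeta_i$ change by at most $1/u$.

Let $k(x)$ be the number of non-integers among $\lambda(x)$ and the $\zeta_i(x)$, with $k(x)=0$ if $\lambda(x)=1$. Put $\omega(x)=(\rho/w)^{k(x)}$. Then $\E\,\omega(x)\le2(1+\Lambda)^M$. Let $V_*$ be the set of vertices with $\rho\le\dist(\phi(x),F)\le3\rho$ or $\epsilon\le\dist(\phi(x),F_1)\le3\rho$. In the limit its mass is at most $\mu\{0<\dist(\cdot,F)\le3\rho\}$, which tends to $0$ with $\rho$.

We fix $a$ and the $\theta^\alpha$ so that:
\begin{itemize}
\item[(a)] $h^n\omega(V)\le C$;
\item[(b)] $h^n\omega(V_*)\le\delta$;
\item[(c)] at most $5V_0(\Lambda u/\rho)^n$ vertices have $\lambda=0$, $\alpha\ge2$ and $k=n$;
\item[(d)] no vertex with $\dist(\phi(x),F_1)<\epsilon$ has $k(x)\ge n$.
\end{itemize}
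By Markov's inequality, each of (a)--(c) fails with probability at most $1/5$. If (d) fails, then some $n$ coordinates of $\theta^1$ lie, modulo $\rho$, within $\Lambda(\epsilon+w)$ of a compact null set. This has probability less than $1/5$ for small $\epsilon$ and $h$.

\smallskip\noindent\emph{Step 3: a map to an $n$-dimensional complex.}
Let $\omega_+=\omega\cdot1_{\{\lambda>0\}}$, $R_i=4^{-i}\rho$ and $Z_0=V$. For $i=1,\dots,n+1$, obtain $W_i$ from Lemma~\ref{lem:wall} with radius $R_i$ and weight $\omega_+1_{Z_{i-1}}$, and put $Z_i=Z_{i-1}\cap W_i$. Iterating the lemma gives
\begin{equation}\label{eq:local}
\omega_+(Z_l\cap B(z,2R_{l+1}))\le C_n(w/\rho)^l\,\omega_+(B(z,\rho)),\qquad 0\le l\le n+1 .
\end{equation}
If $\lambda(x)>0$, let $l(x)$ be the largest $l$ with $x\in Z_l$; otherwise put $l(x)=0$. By (a) and \eqref{eq:local}, $(\rho/uh)^{k(x)+l(x)}\le Ch^{-n}$. So for small $h$ we have $k(x)+l(x)\le n$ for all $x$.

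Call the $3w$-components of $V\setminus W_i$ the \emph{clusters} of colour $i$, and put $t_i(x)=(1-d(x,V\setminus W_i)/w)_+$. If $t_i(x)>0$, exactly one cluster of colour $i$ is closer than $w$ to $x$. For $\lambda(x)>0$, give this cluster the weight $t_i\prod_{j<i}(1-t_j)$. Since $t_{l(x)+1}(x)=1$, this defines a probability measure $\nu(x)$ on clusters. For $\lambda(x)<1$, let $\hat\zeta(x)$ be the product measure with mean $\zeta(x)$ on the vertices of the smallest face of the unit lattice containing $\zeta(x)$. Put
\[
q(x)=(1-\lambda(x))\,\hat\zeta(x)+\lambda(x)\,\nu(x).
\]
This is a probability measure on the set of \emph{nodes}, which are the clusters and the points of the $b$ disjoint lattices $\Z^{d_\alpha}$. We use the $\ell_1$ metric on measures. Along an edge, $q$ changes by at most $C/u$.

Take those of the parameters $\zeta_i,\lambda,t_1,\dots,t_{l(x)}$ that enter $q(x)$ and are not integers, and let them range over their open unit intervals. We get an open \emph{cell} containing $q(x)$, of dimension at most $k(x)+l(x)\le n$. Its closure is the join of a cube and a simplex, and it is determined by the support of $q(x)$. Let $Q$ be the union of the closures of these cells. It is a cell complex of dimension at most $n$.

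Place each cluster at the $\psi$-image of one of its vertices, and place a node $v\in\Z^{d_\alpha}$ of $Q$ at $(\gamma_\alpha(\theta^\alpha+\rho v),0)$. By the bounds on $Y_\alpha$ and $\gamma_\alpha$, there is $\kappa_0=\kappa_0(n)$ such that
\begin{equation}\label{eq:near}
\text{all nodes in the support of $q(x)$ lie within $\kappa_0\rho$ of $\psi(x)$.}
\end{equation}

\smallskip\noindent\emph{Step 4: full cells.}
Call an $n$-cell \emph{flat} if $\lambda=0$ on it and $\alpha\ge2$. We give each open $n$-cell a \emph{chart}, an affine identification of its parameter cube with a parallelepiped in $\R^n$. On a flat cell, $\pr_I\phi(x)/h$ is an affine function of $\zeta(x)$, and this function is the chart. The volume of its range is at least $e^{-n/2}(\Lambda u)^n$. On any other cell the chart is $u$ times the parameters, with volume $u^n$. In both cases, adjacent vertices mapped to the cell differ by at most $1$ in each chart coordinate.

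An $n$-cell is \emph{full} if the number of vertices mapped to it exceeds $2^{-n-1}$ times its volume. By (c) there are at most $10(2\sqrt e)^nV_0\rho^{-n}$ full flat cells. Together they have at most $15^nV_0\rho^{-n}$ nodes.

Call the other full cells \emph{exceptional}. We claim that there is $\Sigma_0\subset V$ with $|\Sigma_0|\le C_n\delta\rho^{-n}$ such that every exceptional cell receives a vertex within $2\rho$ of $\Sigma_0$.

First take an exceptional cell with $\lambda=0$, so that $\alpha=1$. By (d) the vertices mapped to it lie in $V_*$, and they contribute at least $2^{-n-1}\rho^n$ to $h^n\omega(V_*)$. By (b) there are at most $2^{n+1}\delta\rho^{-n}$ such cells. Put one vertex for each of them in $\Sigma_0$.

Now take an exceptional cell with $\lambda>0$. The vertices mapped to it have the same $k$ and $l$, with $k+l=n$. They lie in $Z_l$ and in one cluster of colour $l+1$. If $z$ is one of them, \eqref{eq:local} gives
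\[
h^n\omega_+(B(z,\rho))\ge\eta\rho^n,\qquad\eta=\eta(n)>0 .
\]
Add to $\Sigma_0$ a maximal family of such $z$ with disjoint balls $B(z,\rho)$. It remains to count these balls.

The vertices with $0<\lambda<1$ lie in $V_*$. So by (b), all but $2\delta/(\eta\rho^n)$ of the balls contain mass at least $\eta\rho^n/2$ of vertices with $\lambda=1$. By \eqref{eq:greedy}, such a ball lies in $U_{M'}$ for some $M'=M'(n,\rho)$. Its $\phi$-image is at distance at least $\rho$ from $F_0$, because balls of radius $3\rho$ centred in $F_0$ carry mass $o(\rho^n)$. Thus its vertices with $\lambda=1$ either lie in $U_{M'}\setminus U_M$ or are mapped to the closed set $\{y\in A:\dist(y,F_0\cup F)\ge\rho\}$. For small $h$ the total mass of all such vertices is less than $2\delta$. Hence there are at most $4\delta/(\eta\rho^n)$ such balls, and the claim follows.

\smallskip\noindent\emph{Step 5: colouring the full cells.}
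Let $P\subset Q$ be the union of the closed full cells. Let $\Sigma$ consist of the nodes of the full flat cells and the points $\psi(z)$, $z\in\Sigma_0$. Define a map $g$ from the nodes of $P$ to $\Sigma$ as follows. It fixes the nodes of full flat cells, and it sends every other node to a point of $\psi(\Sigma_0)$ within $(\kappa_0+2)\rho$ of it. The set $P'=g_*P$ is semialgebraic of dimension at most $n$. Its measures have supports of diameter at most $\kappa\rho$, where $\kappa=4\kappa_0+4$.

Give a point of $\Sigma$ the weight $e^{n\kappa^2}\rho^n$ if it is within $(\kappa_0+2)\rho$ of $\psi(\Sigma_0)$, and the weight $\rho^n$ otherwise. A ball of radius $(\kappa_0+2)\rho$ contains at most $C_n$ nodes of flat cells. Indeed, for small $\rho$ they all have the same $\alpha$, and $\|A_\alpha\|\le C_n$. Therefore, by the choice of $\delta$,
\[
m(\Sigma)\le15^nV_0+C_n\delta\le(e^{-10}\sigma_*)^n .
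\]

Let us check \eqref{eq:start}. On the image of an exceptional cell all the weights are large and $\Var^*\le\kappa^2\rho^2$, which suffices. On a flat cell $H\ge n\log\rho$, and the measure is a product measure on the vertices of a cube. For small $\rho$, the function $v\mapsto f_y(\gamma_\alpha(\theta^\alpha+\rho v),0)$ on this cube is within $\rho/2$ of a convex function with Euclidean Lipschitz constant $3\rho/2$. A convex $L$-Lipschitz function of independent variables with values in $[0,1]$ has variance at most $L^2$ \cite[Theorem 3.17]{blm}. Hence $\Var^*\le4\rho^2$, as required.

Proposition~\ref{prop:entropy} now covers $P'$ by open sets $O_1,\dots,O_n$. Shrink them to compact sets $O_i'\subset O_i$ that still cover $P'$. There is $\tau\in(0,1)$ such that any two points of $O_i'$ at distance at most $\tau$ are joined in $O_i$ by a path of diameter at most $1$. We have $|\Sigma|\le m(\Sigma)\rho^{-n}$, and the image of a cell is determined by its shape and the images of its nodes. So up to relabelling $\Sigma$ only finitely many pairs $(P',\mathcal R)$ occur. We fix one cover for each pair, and then \emph{$\tau$ does not depend on $u$ and $h$}. Put $P_i=\{p\in P:g_*p\in O_i'\}$.

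Let $q':V\to Q$ be any map that changes by at most $\tau/3$ along edges and sends each $x$ to the open cell of $q(x)$. We claim that
\begin{equation}\label{eq:big}
\text{a closed path with all $q'(x_j)$ within $\tau/3$ of $P_i$ is $s$-contractible.}
\end{equation}
Indeed, choose $p_j\in P_i$ within $\tau/3$ of $q'(x_j)$, and join the consecutive points $g_*p_j$ by short paths in $O_i$. The resulting loop is contractible in $\mathcal R$. Taking barycentres maps $\mathcal R$ into $\Omega$. Measures at distance less than $2$ have intersecting supports. So by \eqref{eq:near} the image of the loop stays within $3\kappa\rho+h$ of the polygon through the $\psi(x_j)$. The two are linearly homotopic in $\Omega$, and \eqref{eq:omega} applies.

\smallskip\noindent\emph{Step 6: colouring the rest.}
The \emph{type} of a cluster is its colour, and the type of $v\in\Z^{d_\alpha}$ is $(\alpha,v\bmod2)$. Let $D$ be the number of types, and let $\Theta:Q\to\R^D$ record the weight of each type. The nodes of a cell have distinct types. So $\Theta$ embeds every closed cell, and the images belong to a finite list that does not depend on $u$ and $h$.

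Fix $\epsilon_0=\tau/(30D)$. Let $\mathcal H_1,\dots,\mathcal H_n$ be generic translates of the union of the hyperplanes of the cubical grid with mesh $\epsilon_0$ in $\R^D$. By Sard's theorem, $\Theta^{-1}(\bigcap\mathcal H_i)$ misses the cells of dimension less than $n$. It meets each $n$-cell in boundedly many \emph{crossings}. A crossing lies on exactly one hyperplane of each $\mathcal H_i$, and the equations of these hyperplanes are local coordinates on the cell.

Consider an $n$-cell that is not full. Call a point of its chart \emph{free} if no vertex mapped to the cell is within sup-distance $1$ of it. The free points fill at least half of the volume. After scaling by $1/u$, the charts have finitely many shapes. So we can choose a free point for each crossing so that, in the scaled chart, these points are separated from each other and from the boundary by a constant independent of $u$ and $h$.

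By the disc theorem \cite[Chapter 8]{hirsch}, there is a compactly supported diffeomorphism $T$ of the open cell with the following property. It takes each chosen point to its crossing, and near that point it takes the $i$th coordinate hyperplane of the chart through the point into $\Theta^{-1}(\mathcal H_i)$. (Orientations are matched by changing the sign of a coordinate.) The separated configurations form a compact set, and nearby configurations are related by diffeomorphisms that are translations near the points. Hence the $C^1$ norms of $T^{\pm1}$, the distance of the support from the boundary, and the sizes of these neighbourhoods can all be controlled independently of $u$ and $h$.

Do this in every non-full $n$-cell and extend $T$ to $Q$ by the identity. Since $\dim Q\le n$, all points of $Q$ near a point deep inside an $n$-cell belong to that cell. So $T$ has a modulus of continuity independent of $u$ and $h$. Put $q'=T\circ q$. For large $u$ this map changes along edges by as little as we wish, in particular by less than $\epsilon_0$.

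Let $V_i$ be the set of vertices $x$ such that $\Theta q'$ maps $x$ and all its neighbours into one open cube of $\R^D\setminus\mathcal H_i$. We claim that for large $u$ every $x$ with $q'(x)\notin P$ lies in some $V_i$. If $q'(x)$ is outside fixed small neighbourhoods of the crossings, then by compactness $\Theta q'(x)$ is at a definite distance from some $\mathcal H_i$, and $x\in V_i$. Otherwise $q$ maps $x$ and its neighbours near a chosen free point. Some chart coordinate of $q(x)$, say the $i$th, differs from that of the free point by more than $1$. The neighbours of $x$ are then on the same side of the $i$th hyperplane as $x$, and again $x\in V_i$.

Thus the $n$ sets $V_i\cup q'^{-1}(P_i)$ cover $V$. Along a path inside $V_i$, the weight of each type varies by less than $\epsilon_0$, and the node representing a type of weight greater than $3\epsilon_0$ cannot change. So the $q'$-image of such a path has diameter at most $7D\epsilon_0$.

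Take a closed path in $V_i\cup q'^{-1}(P_i)$. If it meets $q'^{-1}(P_i)$, its image stays within $8D\epsilon_0<\tau/3$ of $P_i$, and \eqref{eq:big} applies. Otherwise its image has diameter less than $1$. Then by \eqref{eq:near} its $\psi$-image has diameter at most $2\kappa_0\rho<1/2$, and \eqref{eq:omega} applies. In both cases the path is $s$-contractible. So our graph is not a counterexample, and this contradiction proves the theorem.
\end{proof}

\section{Examples from the integer lattice}\label{sec:upper}

The examples rest on a version of the Hex theorem \cite{gale} with $\ell_1$-steps of order $\sqrt n$. We prove it using Witten's operator \cite{witten}, the local cosine projections of Coifman and Meyer \cite{cm}, and a barrier of the kind used in \cite{bss}. As in Huang's proof of the sensitivity conjecture \cite{huang}, the square root comes from anticommuting matrices. Let $\osc_x$ denote the oscillation over a point $x\in\Z^n$ and its $2n$ neighbours.

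\begin{lemma}\label{lem:index}
For some absolute $\epsilon>0$ there is no map $v:\Z^n\to\R^n$ such that $|v|\ge1/2$, $v(x)=x/|x|$ outside a finite set, and $\sum_i\osc_xv_i\le\epsilon$ for all $x$.
\end{lemma}

\begin{proof}
For $k\in\Z$ let $b_k(y)=\cos(\pi(y-k)/2)$ on $[k-1,k+1]$, extended by zero. Let $\tilde y$ be the reflection of $y$ in the midpoint of its unit interval. Put
\[
(P_kg)(y)=b_k(y)\bigl(b_k(y)g(y)+\operatorname{sign}(y-k)\,b_k(\tilde y)g(\tilde y)\bigr).
\]
These are mutually orthogonal projections in $L^2(\R)$ with sum $1$, and they preserve the Sobolev space $H^1$. For a differential form $g$ on $\R^n$ and $x\in\Z^n$, put $g_x=(P_{x_1}\otimes\dots\otimes P_{x_n})g$, acting on the coefficients. Let $g_A=\sum_{x\in A}g_x$. Treating each $\partial_j$ separately, we get with an absolute $C$
\begin{equation}\label{eq:sobolev}
\|\nabla g_A\|^2\le2\sum_{x\in A}\|\nabla g_x\|^2,\qquad\sum_x\|\nabla g_x\|^2\le C(\|\nabla g\|^2+n\|g\|^2).
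\end{equation}

Let $e_i$ be the exterior multiplication by $dy_i$. Put $D=\sum(e_j-e_j^*)\partial_j$, $\hat c_i=e_i+e_i^*$ and $\hat c(v)=\sum v_i\hat c_i$. Then $\|Dg\|=\|\nabla g\|$ and $\hat c(v)^2=|v|^2$, and $D$ anticommutes with each $\hat c_i$. So $\langle Dg_x,\hat c_ig_y\rangle$ is antisymmetric in $x,y$. It vanishes unless $x$ and $y$ are neighbours.

Suppose $v$ exists, and put $\hat Vg=\sum_x\hat c(v(x))g_x$. Consider the pairs of neighbours with $v_i(x)\le\theta<v_i(y)$. Let $A(i,\theta)$ be the set of the $x$ in these pairs and $A'(i,\theta)$ the set of the $y$. Then
\[
\langle Dg,\hat Vg\rangle=\sum_i\int_\R\langle Dg_{A(i,\theta)},\hat c_ig_{A'(i,\theta)}\rangle\,d\theta .
\]
A given point belongs to $A(i,\theta)$, or to $A'(i,\theta)$, for a set of pairs $(i,\theta)$ of measure at most $\epsilon$. By \eqref{eq:sobolev} and Cauchy--Schwarz,
\[
\|(D+\sqrt n\,\hat V)g\|^2\ge\|\nabla g\|^2+\tfrac n4\|g\|^2-C\epsilon\sqrt n\,\|g\|\bigl(\|\nabla g\|+\sqrt n\|g\|\bigr).
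\]
For small $\epsilon$, the operator $D+\sqrt n\,\hat V$ is therefore injective on $H^1$.

Now let $f=\sqrt{n(1+|y|^2)}$ and $D_f=D+\hat c(\nabla f)$. At infinity $|\nabla f|^2\to n$ and $\nabla^2f\to0$, so $D_f:H^1\to L^2$ is Fredholm. Moreover,
\[
D_f^2=\sum_j(\partial_j+f_j)^*(\partial_j+f_j)+2\sum_{i,j}f_{ij}e_ie_j^* .
\]
Since $\nabla^2f$ is positive definite, the kernel of $D_f$ is spanned by the function $e^{-f}$. Hence $D_f$ has index $1$ as an operator from even to odd forms. The difference $\sqrt n\,\hat V-\hat c(\nabla f)$ is bounded and decays at infinity, so it is compact from $H^1$ to $L^2$. Then $D+\sqrt n\,\hat V$ also has index $1$, contrary to its injectivity.
\end{proof}

\begin{lemma}\label{lem:hex}
Let $t=\lceil C\sqrt n\,\rceil$ with a large absolute $C$. In every colouring of $(\Z^n,\ell_1)$ with $n$ colours, the $t$-components of the colour classes have arbitrarily large or infinite diameter.
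\end{lemma}

\begin{proof}
Suppose the diameters are bounded. Let $\sigma=\min(1/8,\epsilon/100)$ and $t\ge2\sqrt n/\sigma+2$. For $d\ge-2$ put
\[
\eta(d)=\left(\frac1{\sigma d+1/2}-\frac1{\sqrt n}\right)_+ .
\]
Let $d_i(x)$ be the distance from $x$ to colour $i$. Since $\eta(0)\ge1$ and some $d_i(x)$ is zero, there is a unique $\tau(x)\ge0$ with $\sum_i\eta(d_i(x)+\tau(x))^2=1$. By monotonicity, $\tau$ is $1$-Lipschitz.

Give each component of colour $i$ the sign of the $i$th coordinate of one of its points, counting zero as positive. Put $v_i(x)=\pm\eta(d_i(x)+\tau(x))$, with the sign of the nearest component of colour $i$. Then $|v|=1$. By the choice of $t$, the nonzero values of $v_i$ at points at distance at most $2$ have the same sign. With $d=d_i(x)+\tau(x)$ we get
\[
\osc_xv_i\le\eta(d-2)-\eta(d+2)\le\frac{16\sigma}{(\sigma d+1/2)^2}\le32\sigma\left(v_i(x)^2+\frac1n\right).
\]
So $\sum_i\osc_xv_i\le64\sigma<\epsilon$. As the components have bounded diameter, $\langle v(x),x\rangle$ is bounded below. We may therefore interpolate linearly from $v$ to $x/|x|$ on $R\le|x|\le2R$. For large $R$ the resulting map contradicts Lemma~\ref{lem:index}.
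\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $K$ be the complex of subsets of $\Z^n$ of $\ell_1$-diameter at most $t$, with $t\ge2$ from Lemma~\ref{lem:hex}. Each of its edges is homotopic to a monotone path of unit steps, and unit squares span simplices. So $K$ is simply connected.

Let $B$ be the set of lattice points of $\ell_1$-norm at most $ts$, and take a prime $p$ with $|B|<p\le2|B|$. A random homomorphism $\Z^n\to\Z/p$ kills a given nonzero point of $B$ with probability $1/p$. Hence some such homomorphism has kernel $\Gamma$ with $\Gamma\cap B=\{0\}$. The quotient $X=K/\Gamma$ is a simplicial complex with $\sys X\ge s$. For $s\ge\sqrt n$ and a suitable absolute $C$,
\[
|V(X)|\le p\le\frac{2(2ts+n)^n}{n!}\le\left(\frac{Cs}{\sqrt n}\right)^n .
\]
A partition of $V(X)$ into $n$ inessential sets would lift to a colouring of $\Z^n$ whose monochromatic $t$-components have at most $p$ points. Lemma~\ref{lem:hex} excludes this.
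\end{proof}

\begin{remark}\label{rem:holes}
The classifying map $X\to\R^n/\Gamma$ can be taken linear on simplices. When $t<n/2$ it misses the point $(\frac12,\dots,\frac12)$, so it deforms to the $(n-1)$-skeleton of the torus. Thus for large $n$ these examples are not topologically $n$-essential.
\end{remark}

\end{document}
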